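\documentclass[11pt]{amsart}

\usepackage{lmodern,amsmath,amsthm,amssymb,enumerate,microtype}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\title[Improved homological stability without inverting $2$]{Improved homological stability for configuration spaces without inverting $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\longrightarrow}
\newcommand{\Cok}{\mathrm{Cok}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ind}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
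\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Kupers and Miller showed that configuration spaces of open manifolds of dimension at least $3$ satisfy homological stability with slope $1$ once $2$ is inverted. We determine what happens integrally in their range. The cokernel of stabilization from $k$ to $k+1$ points is annihilated by $2$ in degrees $i<k$, and in degree $k$ its higher torsion is given by a formula in the first homology of the manifold. The resulting bounds are optimal for every $i\leq k$. For an odd prime $p$, the $p$-local cokernel is annihilated by $p$ in a range of slope $2-2/p$, which is again optimal. These results come from a splitting of the integral chains of configuration spaces that holds in all degrees.
\end{abstract}

\maketitle

\section{Introduction}

Write $C_k(M)$ for the space of $k$-element subsets of a manifold $M$. Manifolds are topological, paracompact, Hausdorff and without boundary, and homology is integral when no coefficients are shown. For $M$ connected and non-compact, bringing in a point from infinity defines a stabilization map $t\colon C_k(M)\m C_{k+1}(M)$; see Section \ref{secStab}. Its basic properties were found in \cite{Mc} and \cite[Appendix A]{Se} (see also \cite{RW,KM}).

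\begin{theorem}[McDuff, Segal]\label{segal}
For $M$ connected and non-compact, $t_*\colon H_i(C_k(M))\m H_i(C_{k+1}(M))$ is split injective for all $i$, and bijective for $i\leq k/2$.
\end{theorem}

We can therefore write
\[H_i(C_{k+1}(M))\cong H_i(C_k(M))\oplus\Cok_{i,k}(M),\]
where $\Cok_{i,k}(M)$ is the cokernel of $t_*$. Randal-Williams \cite{RW} showed that in dimensions at least $3$ this group vanishes rationally for $i\leq k$. That was strengthened in \cite[Theorem 1.4]{KM}, and independently by Cantero and Palmer in \cite[Appendix A]{CP}.

\begin{theorem}[Kupers--Miller, Cantero--Palmer]\label{km}
If $M$ is connected, non-compact and of dimension at least $3$, then $\Cok_{i,k}(M)\otimes\Z[1/2]=0$ for $i\leq k$.
\end{theorem}

How much is lost by inverting $2$? The best answer we know of follows from the integral secondary stability theorem in Himes' paper \cite[Theorem 1.1]{Hi}. In a range of slope $3/4$, that theorem shows that every element of the cokernel is a multiple of the generator of $H_1(C_2(\R^n))=\Z/2$, and so is annihilated by $2$. We answer the question in the whole range $i\leq k$.

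Let $v_p$ be the $p$-adic valuation. For an abelian group $H$, let $L^jH=(H^{\otimes j}\otimes\mathrm{sign})_{\Sigma_j}$ be its $j$th antisymmetric power, so $L^0H=\Z$.

\begin{theorem}\label{main}
Suppose $M$ is connected, non-compact and of dimension at least $3$.
\begin{enumerate}[(i)]
\item For $i<k$, the group $\Cok_{i,k}(M)$ is annihilated by $2$.
\item There is an $\F_2$-vector space $V$ such that
\[\Cok_{k,k}(M)\cong V\oplus\bigoplus_{\substack{0<j\leq k+1\\ 4\mid j}}L^{k+1-j}H_1(M)\otimes\Z/2^{v_2(j)}.\]
\end{enumerate}
\end{theorem}

Inverting $2$ recovers Theorem \ref{km}. No finiteness, smoothness or orientability is assumed. For interiors of compact smooth manifolds, the theorem and the known mod $2$ Betti numbers determine these cokernels completely (Remark \ref{rank}). It also holds for closed smooth manifolds of odd dimension, with a stabilization map defined on chains (Theorem \ref{closed}). The bounds it gives are optimal for each $i$ and $k$.

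\begin{corollary}\label{sharp}
Fix $n\geq3$. The least positive integer that annihilates $\Cok_{i,k}(M)$ for all connected non-compact $n$-manifolds $M$ is
\[\begin{cases}1&\text{if }i\leq k/2,\\ 2&\text{if }k/2<i<k,\\ 2^{\lfloor\log_2(k+1)\rfloor}&\text{if }i=k.\end{cases}\]
For $i=k+1$ there is no such integer.
\end{corollary}

The slope $1$ in Theorem \ref{main} is the value of $2-2/p$ at $p=2$. At odd primes the corresponding statement reaches beyond slope $1$.

\begin{theorem}\label{odd}
Let $p$ be an odd prime and $M$ a connected non-compact manifold of dimension $n\geq3$. Suppose that $H_1(M;\Z_{(p)})$ is generated by $b$ elements over $\Z_{(p)}$. Put $\varepsilon=1-4/p$ if $n=4$ and $p\geq5$, and $\varepsilon=0$ otherwise.
\begin{enumerate}[(i)]
\item The group $\Cok_{i,k}(M)\otimes\Z_{(p)}$ is annihilated by $p$ for
\[i<(2-2/p)(k+1)-1-(1-2/p)b-\varepsilon.\]
\item Let $r\geq2$. If $p^r$ divides $k+1$, then $\Cok_{i,k}(M)$ has an element of order $p^r$ for $i=(2-2/p)(k+1)-1$. If $H_1(M;\Z_{(p)})$ is free of rank $b$ and $k+1-b$ is a positive multiple of $p^r$, it has one for $i=(2-2/p)(k+1)-1-(1-2/p)b$.
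\end{enumerate}
\end{theorem}

Thus the slope in (i) is optimal for every $M$, even if one allows a higher fixed power of $p$ as annihilator. When $\varepsilon=0$ the constant term is optimal as a function of $b$.

Both theorems are consequences of the following splitting, in which $S_*$ denotes integral singular chains. For $m=3$ it shows that all instability below slope $1$ is induced from configurations in $\R^3$.

\begin{theorem}\label{split}
Let $M$ be a connected non-compact $n$-manifold and let $m$ be odd with $3\leq m\leq n$. There are chain complexes $G_0=\Z,G_1,G_2,\ldots$ of free abelian groups with the following properties.
\begin{enumerate}[(i)]
\item There are chain homotopy equivalences
\[\bigoplus_{j=0}^kS_*(C_{k-j}(\R^m))\otimes G_j\overset{\simeq}{\m}S_*(C_k(M))\]
under which $t\otimes\id$ corresponds to $t$, up to chain homotopy.
\item We have $H_i(G_j)=0$ for $i<j$, and $H_j(G_j)\cong L^jH_1(M)$.
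\end{enumerate}
\end{theorem}

The analogue of (i) for $m=1$ is McDuff's splitting. Over $\F_2$, or over any field when $n$ is odd, a factorization of this shape can be read off for compact smooth manifolds from the calculation of B\"odigheimer, Cohen and Taylor \cite{BCT}. Such a calculation does not see the orders of torsion classes, and for our purposes the splitting has to hold over $\Z$.

To prove (i) we combine McDuff's transfers with the argument of Milnor and Moore for freeness over a Hopf algebra \cite[Theorem 4.4]{MM}. The argument works integrally because the chains of $C_k(\R^m)$ split off those of $B\Sigma_k$, which we extract from the calculations of Cohen and May in \cite{CLM}. For (ii) we filter by the number of points outside a Euclidean open set, following \cite{Se} and \cite{KM}, and estimate the filtration quotients using Totaro's description \cite{To} of a Leray spectral sequence. Theorem \ref{km} is used only for $M=\R^3$.

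\subsection{Organization}

Section \ref{secStab} sets up the stabilization and transfer maps, and Section \ref{Rn} contains the calculations for Euclidean space. The two parts of Theorem \ref{split} are proved in Sections \ref{secSplit} and \ref{secVan}. In Section \ref{secOpen} we deduce the other results above, and in Section \ref{secClosed} we treat closed manifolds.

\section{Stabilization maps and transfers}\label{secStab}

Until Section \ref{secClosed}, $M$ is a connected non-compact manifold of dimension $n\geq3$, and $m$ is odd with $3\leq m\leq n$. Put $C(M)=\bigsqcup_kC_k(M)$. We refer to the number of points as the \emph{weight}. The letter $\F$ denotes a prime field.

Chain complexes over $\Z$ will be free and bounded below, and we use the following standard facts about them. Each is chain homotopy equivalent to a sum of free resolutions of its homology groups. A map that is split injective on homology has a left homotopy inverse, and so is equivalent to the inclusion of a direct summand. A map that is an isomorphism on $H_*(-;\F)$ for all $\F$ is a chain homotopy equivalence.

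We use the embedding $\eta\colon\R^n\sqcup M\m M$ constructed in the proof of \cite[Lemma 2.4]{KM}. There one finds a tubular neighborhood $U\cong\R^n$ of a proper ray in $M$, pushes $U$ inwards along the ray, and places $\R^n$ in the vacated region. So $\eta$ is the identity outside $U$ and sends $\R^n\sqcup U$ into $U$. It induces an action
\[C(\R^n)\times C(M)\m C(M)\]
of the $H$-space $C(\R^n)$, and $t$ is the action of a one-point configuration. The action is unital and associative up to homotopies coming from isotopies that take place within $U$. On $C(U)\cong C(\R^n)$ it is homotopic to the usual product. We let $C(\R^m)$ act through the inclusion $\R^m\subset\R^n$.

The proof of \cite[Lemma 2.4]{KM}, together with \cite[Lemma 4.1]{KM}, also gives the following.

\begin{lemma}[Kupers--Miller]\label{exhaust}
The manifold $M$ is an increasing union of connected open sets $M_\alpha\supset U$ such that all the groups $H_i(C_k(M_\alpha))$ are finitely generated.
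\end{lemma}

Let $Y^j\subset C(M)$ be the open set of configurations with at most $j$ points outside $U$, and $Y^j_k$ its part of weight $k$. Then $Y^{-1}$ is empty and $Y^j_k=C_k(M)$ for $j\geq k$. Each $Y^j$ is preserved by the action and its homotopies, and by deleting points.

For $a+l=k$, the configurations in $Y^j_k$ with a chosen $a$-element subset form a finite cover of $Y^j_k$. This cover maps to $B\Sigma_a\times Y^j_l$, by classifying the chosen subset and recording its complement. Composing the transfer with this map and the Alexander--Whitney map gives
\[\psi\colon S_*(Y^j_k)\m\bigoplus_{a+l=k}S_*(B\Sigma_a)\otimes S_*(Y^j_l),\]
compatibly with the inclusions $Y^{j-1}\subset Y^j$.

Consider the weight-graded algebras
\[A=H_*(C(\R^m);\F),\qquad B=\bigoplus_kH_*(B\Sigma_k;\F)=H_*(C(\R^\infty);\F),\]
and the natural map $\iota\colon A\m B$. The same construction gives $\psi\colon A\m B\otimes A$. Writing $A_+$ for the part of positive weight, we have $\psi(a)\equiv\iota(a)\otimes1$ modulo $B\otimes A_+$. Koszul signs are understood from now on.

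\begin{definition}
A \emph{Hopf module} is an $A$-module $N$, graded by degree and by non-negative weight, with a linear map $\psi\colon N\m B\otimes N$ that preserves both gradings and satisfies:
\begin{enumerate}[(a)]
\item the component of $\psi(y)$ whose first factor has weight $0$ is $1\otimes y$;
\item $\psi(ay)=\psi(a)\psi(y)$ for $a\in A$ and $y\in N$.
\end{enumerate}
Its space of \emph{indecomposables} is $\Ind N=N/A_+N$.
\end{definition}

The homology of $C(M)$, of $Y^j$ and of $(Y^j,Y^{j-1})$ with coefficients in $\F$ are Hopf modules. Indeed, (b) holds because choosing a subset of a disjoint union amounts to choosing a subset of each part. The long exact sequence of $(Y^j,Y^{j-1})$ consists of maps of Hopf modules, as both structures are defined on chains.

\section{Integral homology of configurations in $\R^m$}\label{Rn}

We first recall the mod $p$ homology, using lower indices for Dyer--Lashof operations. The operation $\beta^\epsilon Q_s$ multiplies weight by $p$ and sends a class $x$ to one of degree $p|x|+s(p-1)-\epsilon$. For $p=2$ we take $\epsilon=0$. For $p$ odd we take $\epsilon\in\{0,1\}$ and require $s\equiv|x|\pmod2$. A \emph{word on $x$} is a class
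\[\beta^{\epsilon_1}Q_{s_1}\cdots\beta^{\epsilon_l}Q_{s_l}x,\qquad l\geq0,\]
in which all $s_i$ are positive and $s_i\leq s_{i+1}-\epsilon_{i+1}$ for $i<l$. Over $\Q$ the only word on $x$ is $x$ itself. By a free algebra we mean a free graded commutative algebra, which over $\F_2$ is a polynomial algebra. Let $e$ be the class of a point in weight $1$, and $\lambda\in H_{n-1}(C_2(\R^n);\F)$ the Browder bracket of $e$ with itself. The following is \cite[Theorems I.4.1 and III.3.1]{CLM}; the case of $B$ goes back to Nakaoka.

\begin{theorem}[Cohen, May]\label{cohen}\leavevmode
\begin{enumerate}[(i)]
\item The algebra $B$ is free on the words on $e$. Similarly, $\bigoplus_aH_*^{\Sigma_a}((M,U)^a;\F)$, the homology of the homotopy orbits of the powers of the pair $(M,U)$, is free on the words on a basis of $\tilde H_*(M;\F)$, placed in weight $1$.
\item The algebra $H_*(C(\R^n);\F)$ is free on the words on $e$ with all $s_i\leq n-1$, together with the words on $\lambda$ with all $s_i\leq n-1$ if $n$ is even and $\F\neq\F_2$. Inclusions of Euclidean spaces send each word on $e$ to the word of the same name.
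\end{enumerate}
\end{theorem}

Here $Q_{n-1}$ and $\beta Q_{n-1}$ stand for Cohen's top operations. As $m$ is odd, $\iota\colon A\m B$ is injective.

For a prime $p$, set $\sigma=2-2/p$ and $\delta(x)=|x|-\sigma\cdot\mathrm{weight}(x)$. This is additive on products, and
\begin{equation}\label{delta}
\delta(\beta^\epsilon Q_sx)=p\,\delta(x)+s(p-1)-\epsilon.
\end{equation}
In particular, operations with $s\geq1$ preserve each of the conditions $\delta\geq0$ and $\delta>0$.

\begin{lemma}\label{euclid}
Let $R=\Ind H_*(C(\R^n);\F)$. In each weight $j>0$, it is concentrated in degrees greater than $j$. If $p$ is odd and $\F$ is $\F_p$ or $\Q$, then $\delta\geq-\varepsilon$ on $R$, with $\varepsilon$ as in Theorem \ref{odd}.
\end{lemma}

\begin{proof}
The algebra $R$ is free on the words on $e$ with $s_l\geq m$, and the words on $\lambda$ if these are present. Over $\F_p$, for $s\geq3$ we have $\delta(\beta^\epsilon Q_se)=(s-2)(p-1)-\epsilon>0$. If $\lambda$ is present then $n\geq4$ and $\delta(\lambda)=n-5+4/p$, so $\delta(\beta^\epsilon Q_s\lambda)\geq2$. Hence all generators other than $\lambda$ have $\delta>0$. Since $\sigma\geq1$, their degree exceeds their weight. The class $\lambda$ has degree $n-1>2$ and satisfies $\delta(\lambda)\geq-\varepsilon$. Having odd degree, it occurs at most once in a monomial. Over $\Q$ it is the only possible generator.
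\end{proof}

We turn to the mod $p$ Bockstein spectral sequence $(E^r,\beta_r)$, where $\beta_1=\beta$. For $C(\R^m)$ and $C(\R^\infty)$ it is a spectral sequence of algebras. For $C(\R^\infty)$ we have the following formulas from \cite[Theorem I.1.1 and Lemma I.4.11]{CLM}. If $p=2$, then $Q_0x=x^2$ and $\beta Q_sx=(|x|+s-1)Q_{s-1}x$. If $y\in E^r$ has even degree, then
\begin{equation}\label{higher}
\beta_{r+1}(y^p)=\begin{cases}y\beta y+Q_1\beta y&\text{if $p=2$ and $r=1$,}\\ y^{p-1}\beta_ry&\text{otherwise.}\end{cases}
\end{equation}

Call a word on $e$ \emph{leading} if it has the form $Q_sx$, where for $p=2$ we also require that $s\geq2$ and $s\equiv|x|\pmod2$. The next calculation is essentially contained in \cite[I.4 and III.3]{CLM}. We give the proof because we need to compare different dimensions.

\begin{proposition}\label{bockstein}
Let $m\geq3$ be odd or $\infty$. For $r\geq1$,
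\[E^{r+1}(C(\R^m))=\F_p[e]\otimes\bigotimes_z\Big(\F_p[z^{p^r}]\otimes\Lambda[\beta_{r+1}(z^{p^r})]\Big),\]
where $z$ runs over the leading words of even degree with all $s_i\leq m-1$. In particular, $C(\R^m)\m C(\R^\infty)$ is injective on every page.
\end{proposition}

\begin{proof}
We decompose $E^1$ as a tensor product of $\F_p[e]$ and differential algebras $T_z$, one for each leading word $z$ with all $s_i\leq m-1$. For $p$ odd, $T_z$ is the free algebra on $z$ and $\beta z$.

For $p=2$, let $w$ be whichever of $z$ and $\beta z$ has odd degree, and put
\[T_z=\F_2[z,\beta z,Q_1w,Q_1^2w,\ldots].\]
Each word $Q_sx$ occurs exactly once among the generators of the $T_z$. To see this, suppose first that $s\not\equiv|x|\pmod2$. Then $Q_{s+1}x$ is a leading word with Bockstein $Q_sx$. Its indices obey the required inequalities because $|Q_{s'}x'|\equiv s'$, and, in the case $x=e$, because $m$ is odd or infinite. If instead $s\equiv|x|$, then either $Q_sx$ is leading, or $s=1$ and $|x|$ is odd. In the latter case it is uniquely $Q_1^aw$, with $a\geq1$ and $w$ an odd degree word of one of the previous two kinds.

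Still for $p=2$, we have $\beta Q_1^{a+1}w=(Q_1^aw)^2$ for $a\geq0$. As a complex, the subalgebra $T'=\F_2[w^2,Q_1w,Q_1^2w,\ldots]$ is the tensor product over $a\geq0$ of the complexes $\F_2[(Q_1^aw)^2]\otimes\F_2\{1,Q_1^{a+1}w\}$, so its homology is $\F_2$. The algebra $T_z$ is a free $T'$-module on the monomials in $z$ and $\beta z$ that are not divisible by $w^2$. Filtering by the degree of these monomials shows that $T_z\m T_z/T'_+T_z=\F_2[z,\beta z]/(w^2)$ is a quasi-isomorphism.

For every $p$, it follows that $H_*(T_z,\beta)=\F_p$ if $|z|$ is odd. If $|z|$ is even, it is $\F_p[z^p]\otimes\Lambda[\gamma]$, where $\gamma$ is $z^{p-1}\beta z$ for $p$ odd and $z\beta z+Q_1\beta z$ for $p=2$. So $E^2(C(\R^m))$ injects into $E^2(C(\R^\infty))$, and \eqref{higher} gives $\gamma=\beta_2(z^p)$. This is the case $r=1$.

Given the statement for $r$, the homology of the factor belonging to $z$ is $\F_p[y^p]\otimes\Lambda[y^{p-1}\beta_{r+1}y]$ with $y=z^{p^r}$. So the next page again injects into that of $C(\R^\infty)$, and \eqref{higher} completes the induction.
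\end{proof}

\begin{proposition}\label{retract}
The map $S_*(C_k(\R^m))\m S_*(B\Sigma_k)$ has a left homotopy inverse $\rho$.
\end{proposition}

\begin{proof}
It is enough to treat the map $f\colon X\m Y$ of reduced chain complexes. Both have finite homology in each degree. So we may take both to be sums of complexes $P(p,r,d)=(\Z\xrightarrow{p^r}\Z)$ in degrees $d+1$ and $d$. Let $J_{p,r,d}$ be the functor giving the image of $\beta_r$ in $E^r_d$ at the prime $p$. It takes the value $\F_p$ on $P(p,r,d)$ and vanishes on the other complexes of this form. By lifting matrices to $\Z$, any family of linear maps $J_{p,r,d}(Y)\m J_{p,r,d}(X)$ is induced by a chain map $g\colon Y\m X$.

Each $J_{p,r,d}(f)$ is injective by Proposition \ref{bockstein}, so we can choose $g$ with $J_{p,r,d}(gf)=\id$ for all $p,r,d$. The Bockstein spectral sequence gives $H_d(X;\F_p)$ a natural finite filtration whose quotients are the spaces $J_{p,r,d}(X)$ and $J_{p,r,d-1}(X)$. So $gf$ is an isomorphism on mod $p$ homology for all $p$, and hence an equivalence.
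\end{proof}

Let $D_j$ be the mapping cone of $t\colon S_*(C_{j-1}(\R^3))\m S_*(C_j(\R^3))$, with $D_0=\Z$. For $j\geq1$ its homology groups are finite.

\begin{proposition}\label{three}
Let $p$ be any prime, $j\geq1$ and $d\leq\sigma j-1$. If $p^2\mid j$ and $d=\sigma j-1$, then $H_d(D_j)\otimes\Z_{(p)}$ is the sum of $\Z/p^{v_p(j)}$ and an $\F_p$-vector space. Otherwise it is an $\F_p$-vector space.
\end{proposition}

\begin{proof}
The degree of $Q_sx$ has the parity of $s$. So for $m=3$ a leading word of even degree has $s_1=2$, which forces it to be $z_l=Q_2^le$ for some $l\geq1$. By \eqref{delta}, $\delta(z_1)=0$ and $\delta(z_l)\geq2$ for $l\geq2$.

Since $t$ is split injective, $\bigoplus_jE^{r+1}(D_j)$ is the quotient of the algebra in Proposition \ref{bockstein} by $e$. Its generators $z_1^{p^r}$ and $\beta_{r+1}(z_1^{p^r})$ have weight $p^{r+1}$, with $\delta=0$ and $\delta=-1$ respectively. All other generators have $\delta>0$. So for $r\geq1$, the space $E^{r+1}_d(D_j)$ vanishes if $d<\sigma j-1$. If $d=\sigma j-1$, it has dimension $1$ when $p^{r+1}\mid j$ and vanishes otherwise. Its dimension is the number of cyclic summands of order at least $p^{r+1}$ in the $p$-primary parts of $H_d(D_j)$ and $H_{d-1}(D_j)$ together, and the claim follows.
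\end{proof}

\section{Splitting the chains of configurations in an open manifold}\label{secSplit}

Let $N$ be a Hopf module and $\pi\colon N\m\Ind N$ the projection. For $a\in A$ and $y\in N$ of weight $j$, the axioms give
\begin{equation}\label{triangular}
(\id\otimes\pi)\psi(ay)=\iota(a)\otimes\pi(y)+(\text{terms whose second factor has weight}<j).
\end{equation}
Indeed, $\pi$ kills the contribution of every term of $\psi(a)$ except $\iota(a)\otimes1$. We use this formula first over a field, as Milnor and Moore do, and then over $\Z$.

\begin{lemma}\label{exact}
Every Hopf module is a free $A$-module. The functor $\Ind$ takes exact sequences of Hopf modules to exact sequences.
\end{lemma}

\begin{proof}
A graded linear section of $\pi$ gives an $A$-linear map $A\otimes\Ind N\m N$, which is onto by induction on weight. Its composite with $(\id\otimes\pi)\psi$ is injective, by \eqref{triangular} and the injectivity of $\iota$. So $N$ is free. Kernels and images of maps of Hopf modules are Hopf modules, and hence free. An exact sequence of Hopf modules therefore breaks into split short exact sequences of $A$-modules.
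\end{proof}

\begin{proof}[Proof of Theorem \ref{split}(i)]
Write $\mathbf A_k=S_*(C_k(\R^m))$, $\mathbf N_k=S_*(C_k(M))$ and $N=H_*(C(M);\F)$. By induction on $k$, we construct chain maps $G_k\m\mathbf N_k$ such that the action maps
\[\mu_k\colon\bigoplus_{j\leq k}\mathbf A_{k-j}\otimes G_j\m\mathbf N_k\]
are equivalences. We start with $G_0=\Z$.

Suppose this has been done in weights $j<k$. Let $\pi_j\colon\mathbf N_j\m G_j$ be a homotopy inverse of $\mu_j$ followed by the projection to the last summand. By associativity of the action, the other summands make up exactly the weight $j$ part of $A_+N$. So $\pi_j$ identifies $H_*(G_j;\F)$ with the weight $j$ part of $\Ind N$.

Put $\mathbf P_k=\bigoplus_{j<k}\mathbf A_{k-j}\otimes G_j$. Consider the composite
\[\mathbf P_k\m\mathbf N_k\overset{\psi}{\m}\bigoplus_{j<k}S_*(B\Sigma_{k-j})\otimes\mathbf N_j\xrightarrow{\ \bigoplus\rho\otimes\pi_j\ }\mathbf P_k,\]
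where the first map is the action, the component $j=k$ of $\psi$ is omitted, and $\rho$ comes from Proposition \ref{retract}. By \eqref{triangular}, on $H_*(-;\F)$ this composite is triangular with respect to $j$, with identity maps on the diagonal. This holds for every $\F$, so the composite is an equivalence. Hence $\mathbf P_k\m\mathbf N_k$ is equivalent to the inclusion of a summand, and we let $G_k$ be a complement.

Finally, $t$ is the action of a point, so $t\mu_k\simeq\mu_{k+1}(t\otimes\id)$ by homotopy associativity.
\end{proof}

The complexes $G_j$ depend on choices, but their homology has a natural description. We have seen that $\bigoplus_jH_*(G_j;\F)\cong\Ind N$. For $a>0$, homotopy associativity shows that the action $\mathbf A_a\otimes\mathbf N_{j-a}\m\mathbf N_j$ factors through $\mathbf P_j$ up to homotopy. Conversely, $\mathbf P_j\m\mathbf N_j$ factors through the sum of these actions. So integrally
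\begin{equation}\label{natural}
H_*(G_j)\cong\operatorname{coker}\Big(\bigoplus_{a>0}H_*(C_a(\R^m)\times C_{j-a}(M))\m H_*(C_j(M))\Big).
\end{equation}

\section{Vanishing lines for the complexes $G_j$}\label{secVan}

We now estimate $\Ind H_*(C(M);\F)$ using the filtration by the $Y^j$. Put
\[W_j=H_*(C_j(M),Y^{j-1}_j;\F),\qquad X_j=H_*^{\Sigma_j}((M,U)^j;\F),\]
both in weight $j$. Since $Y^{j-1}_j$ consists of the configurations that meet $U$, the inclusion $f\colon F_j(M)\m M^j$ of the ordered configuration space induces a map $W_j\m X_j$.

\begin{lemma}\label{graded}
There is an isomorphism of $A$-modules $H_*(Y^j,Y^{j-1};\F)\cong H_*(C(U);\F)\otimes W_j$, where $A$ acts on the first factor. Hence $\Ind H_*(Y^j,Y^{j-1};\F)\cong R\otimes W_j$.
\end{lemma}

\begin{proof}
In $C(U)\times C_j(M)$, let $O$ be the open set of pairs of disjoint configurations. It contains the closed set $Z=C(U)\times C_j(M\setminus U)$. Taking unions is a local homeomorphism $O\m Y^j$. The preimage of the closed set $Y^j\setminus Y^{j-1}$ is $Z$, which maps onto it bijectively. A section of a local homeomorphism over a closed subset of a paracompact space extends to a neighborhood. So a neighborhood of $Z$ maps homeomorphically to a neighborhood of $Y^j\setminus Y^{j-1}$. By excision, both maps
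\[(Y^j,Y^{j-1})\longleftarrow(O,O\setminus Z)\m C(U)\times(C_j(M),Y^{j-1}_j)\]
are homology isomorphisms. They commute with the action of $a\in C(\R^m)$, if on the last two pairs this is $(x,c)\mapsto(\eta(a\sqcup x),\eta(c))$. The map $c\mapsto\eta(c)$ is homotopic to the identity of $(C_j(M),Y^{j-1}_j)$, so the K\"unneth theorem gives the result.
\end{proof}

\begin{lemma}\label{leray}\leavevmode
\begin{enumerate}[(i)]
\item The map $W_j\m X_j$ is bijective in degrees at most $j$ and surjective in degree $j+1$. Both sides vanish in degrees below $j$.
\item If $p$ is odd, $\F$ is $\F_p$ or $\Q$, and $\dim H_1(M;\F)\leq b$, then $\delta\geq-(1-2/p)b$ on $W_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check the two bounds for $X_j$. As $M$ is connected, $X_j$ vanishes below degree $j$. For the bound in (ii) we use Theorem \ref{cohen}(i). A class in $\tilde H_*(M;\F)$ of degree at least $2$ has $\delta>0$. A class $x$ of degree $1$ has $\delta(x)=-(1-2/p)$, and then $\delta(\beta^\epsilon Q_sx)\geq0$ by \eqref{delta}. So the only generators with $\delta<0$ are the basis elements of $H_1(M;\F)$. There are at most $b$ of them and they are exterior, which gives the bound.

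Now consider the equivariant Leray spectral sequence
\[E_2^{s,q}=H^s_{\Sigma_j}((M,U)^j;R^qf_*\F).\]
It converges to the dual of $W_j$, and its edge homomorphism is dual to $W_j\m X_j$. We describe the coefficient sheaves as in \cite{To}. For a partition $\tau$ of $\{1,\ldots,j\}$, let $\mathcal L_\tau$ be the direct image of $\F$ along $\prod_{I\in\tau}F_I(M)\m M^j$ in the top degree $q=(n-1)\sum_{I\in\tau}(|I|-1)$. It is supported on the diagonal $M^\tau$, where it is a local system with stalk
\[\bigotimes_{I\in\tau}H^{(n-1)(|I|-1)}(F_I(\R^n);\F).\]
Restriction gives an equivariant isomorphism $\bigoplus_\tau\mathcal L_\tau\m\bigoplus_qR^qf_*\F$. On stalks this is the decomposition by partitions of the cohomology of ordered configuration spaces of $\R^n$, so it requires neither an orientation nor a smooth structure.

Thus $E_2$ is a sum over the $\Sigma_j$-orbits of partitions. Suppose $\tau$ has $a$ singletons and further blocks of sizes $r_1,\ldots,r_l\geq2$, and write its stabilizer as $\Sigma_a\times\Gamma$. Its contribution lies in row $q=(n-1)\sum_i(r_i-1)$ and is dual to
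\[X_a\otimes H_*^\Gamma((M,U)^l;\mathcal L_\tau^\vee).\]
The second factor vanishes below degree $l$, because $H_0(M,U;\mathcal L)=0$ for every local system $\mathcal L$. So in total degree the contribution begins at least
\begin{equation}\label{shift}
\sum_{i=1}^l\big((n-1)(r_i-1)+1\big)
\end{equation}
degrees above the lowest degree of $X_a$.

The $i$th term of \eqref{shift} is at least $2r_i-1>r_i$. So the rows with $q>0$ vanish in total degrees at most $j$. This proves (i).

For (ii), it suffices to show that the $i$th term of \eqref{shift} is at least $\sigma r_i$ whenever the contribution is non-zero. If $n\geq4$, it is at least $3r_i-2\geq2r_i$. If $n=3$ and $r_i\geq p$, it is $2r_i-1\geq\sigma r_i$. There remains the case that $n=3$ and some block has size $2\leq r<p$. Then $r!$ is invertible in $\F$, and by Theorem \ref{cohen}
\[H^{2(r-1)}(F_r(\R^3);\F)^{\Sigma_r}=H^{2(r-1)}(C_r(\R^3);\F)=0.\]
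The permutations within the blocks of size $r$ form a normal subgroup of $\Gamma$ of order invertible in $\F$. It acts trivially on $M^l$ and has no invariants in the stalks of $\mathcal L_\tau$. So this contribution is zero.
\end{proof}

By Lemmas \ref{exact} and \ref{graded}, there are long exact sequences
\begin{equation}\label{les}
\cdots\m\Ind H_*(Y^{j-1};\F)\m\Ind H_*(Y^j;\F)\m R\otimes W_j\m\Ind H_{*-1}(Y^{j-1};\F)\m\cdots.
\end{equation}
In weight $k\leq j$, the space $\Ind H_*(Y^j;\F)$ is $H_*(G_k;\F)$. Induction on $j$, using Lemmas \ref{euclid} and \ref{leray}(ii), gives the following.

\begin{proposition}\label{line}
If $p$ is odd, $\F$ is $\F_p$ or $\Q$, and $\dim H_1(M;\F)\leq b$, then $H_i(G_j;\F)=0$ for $i<\sigma j-(1-2/p)b-\varepsilon$.\qed
\end{proposition}

\begin{proof}[Proof of Theorem \ref{split}(ii)]
The integral homology $H_i^{\Sigma_j}((M,U)^j)$ vanishes for $i<j$, and is $L^jH_1(M)$ for $i=j$. So it suffices to show that
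\[\phi\colon H_i(G_j)\m H_i(C_j(M))\m H_i^{\Sigma_j}((M,U)^j)\]
is an isomorphism for $i\leq j$.

First take coefficients in $\F$. For $l<j$, the weight $j$ part of $R\otimes W_l$ lies in degrees greater than $j$, by Lemmas \ref{euclid} and \ref{leray}(i). By \eqref{les}, so does the weight $j$ part of $\Ind H_*(Y^{j-1};\F)$. The weight $j$ part of $R\otimes W_j$ is $W_j$. Hence $H_*(G_j;\F)\m W_j$ is bijective in degrees at most $j$ and surjective in degree $j+1$. By Lemma \ref{leray}(i), the same is true of the composite to $X_j$.

So the cone of the chain map inducing $\phi$ has no $\F$-homology in degrees at most $j+1$, for any $\F$. If $M$ is one of the $M_\alpha$ of Lemma \ref{exhaust}, the integral homology groups of this cone are finitely generated. They then vanish in the same degrees, which proves the claim for $M_\alpha$.

In general, the images in \eqref{natural} come from configurations meeting $U$, so they map to zero in $H_*^{\Sigma_j}((M,U)^j)$. Thus $\phi$ is the map induced on the cokernel in \eqref{natural}. It is therefore the colimit of the corresponding maps for the $M_\alpha$, and is an isomorphism for $i\leq j$.
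\end{proof}

\section{Integral stability for configurations in an open manifold}\label{secOpen}

Take $m=3$ and put $K=k+1$. By Theorem \ref{split}(i), the cone of $t\colon S_*(C_k(M))\m S_*(C_K(M))$ is equivalent to $\bigoplus_{j=0}^KD_j\otimes G_{K-j}$. Replacing each $D_j$ by a sum of free resolutions of its homology groups, we obtain for all $i$
\begin{equation}\label{formula}
\Cok_{i,k}(M)\cong H_i(G_K)\oplus\bigoplus_{j=1}^K\bigoplus_dH_{i-d}\big(G_{K-j};H_d(D_j)\big).
\end{equation}
By Theorem \ref{split}(ii), the $(j,d)$ summand vanishes if $i-d<K-j$. If $i-d=K-j$, it is $L^{K-j}H_1(M)\otimes H_d(D_j)$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $i\leq k$. Then $H_i(G_K)=0$, and only summands with $d\leq j-1-(k-i)$ contribute to \eqref{formula}. For $d\leq j-1$, the group $H_d(D_j)$ is a $2$-group, by Theorem \ref{km} for $\R^3$. Apply Proposition \ref{three} with $p=2$ and $\sigma=1$. It shows that these summands are all annihilated by $2$, except possibly when $i=k$, $d=j-1$ and $4\mid j$. In that case the summand is the sum of $L^{K-j}H_1(M)\otimes\Z/2^{v_2(j)}$ and an $\F_2$-vector space.
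\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
The listed integers annihilate the cokernel by Theorems \ref{segal} and \ref{main}. For the converse, let $M$ be the product of $\R^{n-2}$ and a plane with $K$ punctures. Then $H_1(M)=\Z^K$, so $L^aH_1(M)$ surjects onto $\Z$ for $0\leq a\leq K$.

Suppose $k/2<i\leq k$ and put $d=K-i$, so that $2\leq2d\leq K$. The class $(Q_1e)^d$ is non-zero in $H_d(D_{2d};\F_2)$, and $H_{d-1}(D_{2d})=0$ by Theorem \ref{segal}. So $H_d(D_{2d})\neq0$, and the $(2d,d)$ summand of \eqref{formula} is non-zero. If $i=k$ and $K\geq4$, the term $j=2^{\lfloor\log_2K\rfloor}$ of Theorem \ref{main}(ii) has an element of order $j$. If $i=K$, the summand $H_K(G_K)=L^KH_1(M)$ has an element of infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Put $c=(1-2/p)b+\varepsilon$, let $i<\sigma K-1-c$, and localize \eqref{formula} at $p$. The hypothesis on $H_1(M;\Z_{(p)})$ lets us use Proposition \ref{line} over both $\F_p$ and $\Q$. It gives $H_i(G_K;\Q)=0$ and $H_{i+1}(G_K;\F_p)=0$. So $H_i(G_K)$ is a torsion group without $p$-torsion, and its localization vanishes.

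For $j\geq1$, the coefficient group $H_d(D_j)\otimes\Z_{(p)}$ is a finite $p$-group. So the $(j,d)$ summand can be non-zero only if $H_{i-d}(G_{K-j};\F_p)\neq0$. This requires $i-d\geq\sigma(K-j)-c$, and hence $d<\sigma j-1$. By Proposition \ref{three}, the summand is then annihilated by $p$. This proves (i).

For (ii), take $j=K$ in the first case and $j=K-b$ in the second, and let $d=\sigma j-1$. In both cases $i-d=K-j$ and $L^{K-j}H_1(M)\otimes\Z_{(p)}\cong\Z_{(p)}$. So the localized $(j,d)$ summand is $H_d(D_j)\otimes\Z_{(p)}$, which contains $\Z/p^{v_p(j)}$ by Proposition \ref{three}.
\end{proof}

\section{Integral stability for configurations in a closed manifold}\label{secClosed}

For closed manifolds of odd dimension, integral stability in Segal's range was proved in \cite{KM2}, building on \cite[Section 9]{RW}, and stabilization maps on chains were constructed in \cite{Hi}. The first step of the next proof follows these papers.

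\begin{theorem}\label{closed}
Let $M$ be a closed connected smooth manifold of odd dimension $n\geq3$. There are chain maps $t\colon S_*(C_k(M))\m S_*(C_{k+1}(M))$ that are split injective on $H_i$ for $i\leq k$, with cokernels as described in Theorem \ref{main}.
\end{theorem}

\begin{proof}
Let $M_0$ be the complement of a point. The $H$-space $C(S^{n-1}\times\R)$ acts on $C(M_0)$ near the puncture. By \cite[Section 9]{RW} (see also \cite[Section 2]{KM2}), $S_*(C_k(M))$ is equivalent to the cone of
\[\theta\colon S_*(C_{k-1}(M_0))[n-1]\m S_*(C_k(M_0)),\]
the action of a fundamental cycle $s$ of $C_1(S^{n-1}\times\R)\simeq S^{n-1}$. Up to sign, the cycle $se-es$ is homologous to the one in which a point runs over a small sphere around another point. That cycle comes from $H_{n-1}(C_2(\R^n))=H_{n-1}(\R P^{n-1})=0$. So $\theta t\simeq t\theta$, and a choice of homotopy defines $t$ on the cones.

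Let $D$ be the cone of this new map $t$. There is a short exact sequence of complexes
\[0\m D'\m D\m D''\m0,\]
with $H_i(D')=\Cok_{i,k}(M_0)$ and $H_i(D'')=\Cok_{i-n,k-1}(M_0)$; here $C_{-1}$ is empty. By Theorem \ref{main}(i), $H_i(D'')$ is annihilated by $2$ for $i\leq k+1$.

By \cite{BCT}, the mod $2$ homology of $C(M)$ is additively that of $C(M_0)$ tensored with an exterior algebra on a class of weight $1$ and degree $n$. Counting dimensions, $\theta$ vanishes on mod $2$ homology. So both maps
\[H_*(C_{k+1}(M);\F_2)\m H_{*-n}(C_k(M_0);\F_2)\m H_*(D'';\F_2)\]
are onto. For $i\leq k+1$, each element of $H_i(D'')$ is the integral Bockstein of a mod $2$ class, and hence lifts to an element of $H_i(C_{k+1}(M))$ annihilated by $2$. Lifting a basis, we see that $H_i(C_{k+1}(M))\m H_i(D'')$ is split surjective for $i\leq k+1$. In particular, $H_i(D)\cong H_i(D')\oplus H_i(D'')$ for $i\leq k$.

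By Theorem \ref{segal} for $M_0$, the map $H_i(D')\m H_i(D)$ also lifts to $H_i(C_{k+1}(M))$. So $H_i(C_{k+1}(M))\m H_i(D)$ is surjective for $i\leq k+1$ and split surjective for $i\leq k$. Thus for $i\leq k$ the map $t_*$ is split injective, and its cokernel is the sum of $\Cok_{i,k}(M_0)$ and an $\F_2$-vector space. Since $H_1(M_0)=H_1(M)$, the theorem follows from Theorem \ref{main}.
\end{proof}

We close with remarks on the size of the cokernels and on the hypotheses.

\begin{remark}\label{rank}
Suppose that the manifold in Theorem \ref{main} is the interior of a compact smooth manifold. The numbers $h_i=\dim H_i(C_{k+1}(M);\F_2)-\dim H_i(C_k(M);\F_2)$ are computed in \cite{BCT} from $n$ and the mod $2$ Betti numbers of $M$. For $i\leq k$, the universal coefficient theorem shows that the finite $2$-group $\Cok_{i,k}(M)$ has $h_i-h_{i-1}+h_{i-2}-\cdots$ cyclic summands. Theorem \ref{main} gives their orders. So $\Cok_{i,k}(M)$ is determined by $n$ and $H_*(M;\F_2)$ for $i<k$, and by these together with $H_1(M)$ for $i=k$.
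\end{remark}

\begin{remark}
Theorem \ref{main} fails for $\R^2$, where $p$-torsion appears in the cokernel at slope $(p-1)/p$; see \cite{Hi}. Theorem \ref{closed} fails for spheres of even dimension. There $\theta(e^{k-1})=\pm(k-1)e^{k-2}\lambda$, so the order of $H_{n-1}(C_k(S^n))$ grows with $k$. We do not claim that the correction $\varepsilon$ in Theorem \ref{odd} is needed.
\end{remark}

\begin{thebibliography}{CLM76}

\bibitem[BCT89]{BCT}
C.-F. B\"odigheimer, F. Cohen and L. Taylor, \emph{On the homology of configuration spaces}, Topology \textbf{28} (1989), 111--123.

\bibitem[CP15]{CP}
F. Cantero and M. Palmer, \emph{On homological stability for configuration spaces on closed background manifolds}, Doc. Math. \textbf{20} (2015), 753--805.

\bibitem[CLM76]{CLM}
F. R. Cohen, T. J. Lada and J. P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Mathematics 533, Springer, 1976.

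\bibitem[Him21]{Hi}
Z. Himes, \emph{Secondary homological stability for unordered configuration spaces}, arXiv:2103.00672.

\bibitem[KM15]{KM}
A. Kupers and J. Miller, \emph{Improved homological stability for configuration spaces after inverting $2$}, Homology Homotopy Appl. \textbf{17} (2015), 255--266; arXiv:1405.4441.

\bibitem[KM16]{KM2}
A. Kupers and J. Miller, \emph{Sharper periodicity and stabilization maps for configuration spaces of closed manifolds}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5457--5468; arXiv:1509.06410.

\bibitem[McD75]{Mc}
D. McDuff, \emph{Configuration spaces of positive and negative particles}, Topology \textbf{14} (1975), 91--107.

\bibitem[MM65]{MM}
J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[RW13]{RW}
O. Randal-Williams, \emph{Homological stability for unordered configuration spaces}, Q. J. Math. \textbf{64} (2013), 303--326.

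\bibitem[Seg79]{Se}
G. Segal, \emph{The topology of spaces of rational functions}, Acta Math. \textbf{143} (1979), 39--72.

\bibitem[Tot96]{To}
B. Totaro, \emph{Configuration spaces of algebraic varieties}, Topology \textbf{35} (1996), 1057--1067.

\end{thebibliography}

\end{document}
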